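\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\nh}{\nabla_H}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title[Non-diffusive planetary geostrophic equations]{The planetary geostrophic equations without thermal diffusion: well-posedness and justification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional planetary geostrophic equations with no density diffusion and no horizontal viscosity, so that vertical friction is the only dissipation. We prove that they are locally well-posed in Sobolev spaces for two classes of large, stably stratified data. The first consists of smooth, strictly stratified densities, whose level sets may cut the boundary. The second consists of densities whose level sets are smooth graphs, with no regularity in the vertical direction and no bound on the number or thickness of the layers. We then show that every Leray--Hopf solution of the non-diffusive Boussinesq equations converges to these solutions at the rate $O(\delta+\mu+\eps^2)$, provided that $\delta\le c_0\sqrt\mu$. Here $\eps$ is the aspect ratio, and $\delta$ and $\mu$ measure inertia and horizontal viscosity. For two fluids with constant Coriolis parameter and no wind, the solution is global and the error estimate is uniform in time. Without rotation, these results justify the lubrication approximation for stratified viscous flows, with no assumption on the shape of the true interfaces at positive times.
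\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

The planetary geostrophic equations describe the slow evolution of the density of the ocean at the scale of a basin \cite{Ped,Val}. Away from the boundaries this evolution is nearly adiabatic. However, the mathematical theory of the equations relies on a diffusion term in the density equation. The purpose of this paper is to remove that term, both from the well-posedness theory and from the derivation of the model. Stable stratification and vertical friction take its place.

\subsection{The Boussinesq equations in a thin rotating layer}
Consider a layer of depth $H$ and horizontal size $L$, with viscosities $\nu_H,\nu_z$ and buoyancy variations of size $b$. Measuring the horizontal velocity in units of $bH^3/(\nu_zL)$ leads to the parameters
\[
\eps=\frac HL,\qquad \mu=\frac{\nu_H}{\nu_z}\,\eps^2,\qquad \delta=\frac{bH^5}{\nu_z^2L^2},
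\]
and to the following system in $\Omega=\T^2\times(0,1)$:
\begin{equation}\label{B}
\left\{
\begin{aligned}
&\delta(\partial_tv+u\cdot\nabla v)+fv^\perp-\mu\Delta_Hv-\partial_z^2v+\nh p=0,\\
&\eps^2\big[\delta(\partial_tw+u\cdot\nabla w)-\mu\Delta_Hw-\partial_z^2w\big]+\partial_zp=-\rho,\\
&\partial_t\rho+u\cdot\nabla\rho=0,\qquad\nabla\cdot u=0.
\end{aligned}
\right.
\end{equation}
Here $u=(v,w)$, $v^\perp=(-v_2,v_1)$, and $\nh,\Delta_H$ act on $x\in\T^2$. The bottom is no-slip and the top is a rigid lid driven by a wind stress:
\begin{equation}\label{BC}
(v,w)|_{z=0}=0,\qquad(\partial_zv,w)|_{z=1}=(\tau,0).
\end{equation}
The Coriolis parameter $f=f(x)$ and the stress $\tau=\tau(x)$ are fixed smooth functions, of any size, and may vanish. We take $\delta,\mu,\eps\in[0,1]$. By adding a constant to $\rho$ and changing units, we may and do assume that $0\le\rho\le1$.

We write $\|\cdot\|_q$ for the $L^q$ norm. Let $\cV$ be the space of divergence-free fields $\varphi=(\varphi_H,\varphi_3)\in H^1(\Omega)$ with $\varphi|_{z=0}=0$ and $\varphi_3|_{z=1}=0$. Set
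\begin{gather*}
\langle u,\varphi\rangle_\eps=\int_\Omega(v\cdot\varphi_H+\eps^2w\varphi_3),\qquad |u|_\eps^2=\langle u,u\rangle_\eps,\\
\cD(u,\varphi)=\langle\partial_zu,\partial_z\varphi\rangle_\eps+\mu\sum_{j=1}^2\langle\partial_ju,\partial_j\varphi\rangle_\eps,\qquad
\ell_\rho(\varphi)=\int_{\T^2}\tau\cdot\varphi_H|_{z=1}-\int_\Omega\rho\varphi_3 .
\end{gather*}

\begin{definition}\label{LH}
A pair $(u,\rho)$ is a Leray--Hopf solution of \eqref{B}--\eqref{BC} on $[0,T]$, with data $(u_0,\rho_0)$, if the following hold for all $t\in[0,T]$.

(i) We have $u\in L^2(0,T;\cV)$, $0\le\rho\le1$, $\rho\in C_w([0,T];L^2)$ and $\rho(0)=\rho_0$. If $\delta>0$, then also $u\in C_w([0,T];L^2)$ and $u(0)=u_0$.

(ii) For every Lipschitz function $\phi$ on $[0,T]\times\overline\Omega$,
\begin{equation}\label{transport}
\int_\Omega\rho\phi\,\Big|_0^t=\int_0^t\!\!\int_\Omega\rho\,(\partial_t\phi+u\cdot\nabla\phi).
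\end{equation}

(iii) For every $\varphi\in L^\infty(0,T;\cV)$ with $\partial_t\varphi\in L^2(0,T;L^2)$,
\[
\delta\langle u,\varphi\rangle_\eps\Big|_0^t+\int_0^t\Big[\delta\langle u\cdot\nabla u,\varphi\rangle_\eps-\delta\langle u,\partial_t\varphi\rangle_\eps+\cD(u,\varphi)+\int_\Omega fv^\perp\cdot\varphi_H\Big]=\int_0^t\ell_\rho(\varphi).
\]

(iv) $\displaystyle\frac\delta2|u(t)|_\eps^2+\int_0^t\cD(u,u)\le\frac\delta2|u_0|_\eps^2+\int_0^t\ell_\rho(u)$.
\end{definition}

When $\mu,\eps>0$, such solutions exist globally by the usual compactness argument; see \cite[Chapter 2]{Lio}. For $\delta=0$ and $f=0$, \eqref{B} is the Stokes-transport system. Our results apply to all Leray--Hopf solutions, however they are constructed.

\subsection{The limit system}
Setting $\delta=\mu=\eps=0$ gives the planetary geostrophic equations with vertical friction, for $U=(V,W)$, $P$ and $\varrho$:
\begin{equation}\label{PG}
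\left\{
\begin{aligned}
&fV^\perp-\partial_z^2V+\nh P=0,\qquad\partial_zP=-\varrho,\qquad\nh\cdot V+\partial_zW=0,\\
&\partial_t\varrho+V\cdot\nh\varrho+W\partial_z\varrho=0.
\end{aligned}
\right.
\end{equation}
We always impose \eqref{BC} on $(V,W)$. The first line is known in oceanography as the turbulent thermal wind balance \cite{CT,GMM}. For $f=0$, \eqref{PG} is the lubrication model of a stratified viscous fluid, of the type used for gravity currents \cite{Hup}.

The first line determines $U$ from $\varrho$, and $W$ has two horizontal derivatives fewer than $\varrho$. So \eqref{PG} is a transport equation whose velocity is much rougher than the transported quantity. Without friction, the model has instabilities whose growth rate is unbounded in the wavenumber \cite{CdV}.

The analysis of the planetary geostrophic equations was begun by Samelson--Temam--Wang \cite{STW1,STW2}. Cao--Titi \cite{CaT} proved global well-posedness for the viscous model, Cao--Titi--Ziane \cite{CTZ} treated a hyper-diffusive model, and Liu--Samelson--Wang \cite{LSW} constructed weak solutions under the inviscid geostrophic balance. All of these works use density diffusion. Derivations of planetary geostrophic models were given by Bresch--G\'erard-Varet--Grenier \cite{BGG} and, recently, by Budahazy--Liu \cite{BL}. For the hydrostatic approximation leading to the primitive equations, see Az\'erad--Guill\'en \cite{AG}, Li--Titi \cite{LT} and Li--Titi--Yuan \cite{LTY}; there the limit system retains horizontal viscosity.

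Stable stratification has been used in related hydrostatic problems. Bianchini--Duch\^ene \cite{BD} and Adim \cite{Adi} studied inviscid stratified flows and their multilayer approximation in the presence of a horizontal thickness diffusivity. Luo--Wang--Du \cite{LWD} proved local well-posedness of the two-dimensional primitive equations without thermal diffusion under strict stratification. On the lubrication side, G\"unther--Prokert \cite{GP} justified the thin-film equation for a single Stokes fluid with surface tension. Two-fluid models were derived formally and analyzed in \cite{EMM,BG}.

To our knowledge, no well-posedness result is available for \eqref{PG} with general stratification, and \eqref{PG} has not been derived from \eqref{B}, even for two fluids without rotation.

\subsection{Main results}
We begin with smooth densities. They need not be constant on the boundary, so isopycnals may outcrop.

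\begin{theorem}\label{thm1}
Let $m\ge5$ be an integer, and let $\varrho_0\in H^m(\Omega)$ satisfy $0\le\varrho_0\le1$ and $\partial_z\varrho_0\le-c<0$. There is $T>0$, depending only on $m,c,f,\tau$ and $\|\varrho_0\|_{H^m}$, such that \eqref{PG} has a unique solution with $\varrho(0)=\varrho_0$ and
\[
\varrho\in L^\infty(0,T;H^m)\cap C([0,T];H^{m-1}).
\]
It satisfies $V\in L^2(0,T;H^m)$ and $\partial_z\varrho\le-c/2$. If $\varrho'$ is another such solution on $[0,T]$, then $\sup_{[0,T]}\|\varrho-\varrho'\|_2\le C\|\varrho_0-\varrho'_0\|_2$.
\end{theorem}

Next we allow interfaces and homogeneous layers. We describe the density by the heights $h_s(x)$ of its level sets:
\begin{equation}\label{layer}
\varrho(x,z)=\int_0^1\one_{\{z<h_s(x)\}}\,ds.
\end{equation}
Let $\cH^m$ be the set of measurable $h:(0,1)\times\T^2\to[0,1]$ that are nonincreasing in $s$ and satisfy
\[
\|h\|_{\cH^m}:=\Big(\int_0^1\|h_s\|_{H^m(\T^2)}^2\,ds\Big)^{1/2}+\sup_s\|h_s\|_{H^4(\T^2)}<\infty .
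\]
No regularity in $s$ is required. Thus \eqref{layer} includes finitely or infinitely many homogeneous layers, continuous profiles, and any mixture of these. Layers may have zero thickness in places.

\begin{theorem}\label{thm2}
Let $m\ge6$ be an integer and $h^0\in\cH^m$. There is $T>0$, depending only on $m,f,\tau$ and $\|h^0\|_{\cH^m}$, such that \eqref{PG} has a unique solution of the form \eqref{layer} with $h(0)=h^0$, with $h$ bounded in $\cH^m$ on $[0,T]$, and with $h_s$ Lipschitz in $t$ uniformly in $s$. If $h'$ is another such solution on $[0,T]$, then
\[
\sup_{[0,T]}\|h-h'\|_{L^2((0,1)\times\T^2)}\le C\|h(0)-h'(0)\|_{L^2((0,1)\times\T^2)}.
\]
\end{theorem}

The third result justifies the model. We abbreviate $L^2(\T^2;L^1(0,1))$ to $L^2_xL^1_z$.

\begin{theorem}\label{thm3}
Let $(U,\varrho)$ be a solution on $[0,T]$ given by Theorem \ref{thm1} or Theorem \ref{thm2}. There are $c_0,C>0$, independent of $\delta,\mu,\eps$, with the following property. If $\delta\le c_0\sqrt\mu$, then every Leray--Hopf solution of \eqref{B}--\eqref{BC} with $\rho_0=\varrho(0)$ satisfies
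\begin{multline}\label{main}
\sup_{0\le t\le T}\Big(\|\rho-\varrho\|_{L^2_xL^1_z}^2+\delta|u-U|_\eps^2\Big)+\int_0^T\|\partial_z(v-V)\|_2^2\,dt\\
\le C\big[(\delta+\mu+\eps^2)^2+\delta|u_0-U(0)|_\eps^2\big].
\end{multline}
In the setting of Theorem \ref{thm1}, the norm $L^2_xL^1_z$ can be replaced by $L^2(\Omega)$.
\end{theorem}

For a single interface, the result holds for all time and for any amplitude.

\begin{theorem}\label{thm4}
Let $f$ be constant and $\tau=0$. Let $h^0\in C^\infty(\T^2)$ with $0<h^0<1$. Then the solution of \eqref{PG} with $\varrho(0)=\one_{\{z<h^0\}}$ is global. It equals $\one_{\{z<h\}}$, where
\begin{equation}\label{film}
\partial_th=\nh\cdot(a_f(h)\nh h),\qquad h(0)=h^0,
\end{equation}
and $a_f$ is the smooth function \eqref{af}, which is positive on $(0,1)$. In particular,
\[
a_0(h)=\tfrac1{12}h^3(1-h)^2(4-h).
\]
Moreover, Theorem \ref{thm3} holds with $T=\infty$.
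\end{theorem}

\begin{remark}
For a fixed fluid with isotropic viscosity one has $\mu=\eps^2$ and $\delta=O(\eps^5)$. The condition $\delta\le c_0\sqrt\mu$ then holds for small $\eps$, and the error is $O(\eps^2)$ whenever $|u_0|_\eps$ is bounded. The level sets of $\rho$ are not assumed to remain graphs. They may fold or become irregular.
\end{remark}

\begin{remark}
The sign of the stratification matters. Take $f=0$ and $\tau=0$, and linearize \eqref{PG} at $\varrho=z$. A density perturbation $\theta$ with horizontal frequency $k\ne0$ satisfies $\partial_t\theta=-W$ and $\partial_z^4W=-|k|^2\theta$, with $W=\partial_zW=0$ at $z=0$ and $W=\partial_z^2W=0$ at $z=1$. With these boundary conditions $\partial_z^4$ is positive and self-adjoint. So there are modes with growth rate a positive multiple of $|k|^2$, and the linearized problem is ill-posed in Sobolev spaces.
\end{remark}

\begin{remark}
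Theorems \ref{thm1} and \ref{thm2} are local in time. We do not treat lateral walls, or sharp interfaces that meet the top or the bottom transversally.
\end{remark}

The proofs rest on one cancellation. The only term that friction cannot control is the one containing the vertical velocity. If the density is measured by its potential energy, this term equals the work of the buoyancy force, and hence has the sign of the dissipation. All other terms involve only the horizontal velocity, which $\partial_zV$ controls pointwise in $z$.

Several ingredients come from earlier work. As in \cite{LT,LTY}, we use the solution of the limit system as a test function for a Leray--Hopf solution. The functional of Section 3 is a version of the available potential energy of Holliday--McIntyre \cite{HM}, taken relative to a moving state. Related functionals appear in Brenier--Cullen \cite{BC} and, for interfaces, in Fischer--Hensel \cite{FH}. The weight $1/|\partial_z\varrho|$ in Section 4 is the classical symmetrizer for stratified flows; see \cite{DLS}.

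Section 2 describes the velocity in terms of the density. Section 3 contains the stability estimate, which gives both uniqueness and convergence. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 4 and 5, and Theorems \ref{thm3} and \ref{thm4} in Section 6.

\section{Preliminaries}

Constants may depend on $m,f,\tau$, and $C(\cdot)$ denotes an increasing function of its argument. We denote by $J_n$ the orthogonal projection onto horizontal frequencies $|k|\le n$. The multi-indices $\alpha$ are always horizontal. For fixed $x$, a function vanishing at $z=0$ satisfies
\begin{equation}\label{sup}
\sup_z|v(x,z)|\le\|\partial_zv(x,\cdot)\|_{L^2(0,1)}.
\end{equation}

We use the following standard Moser inequality on $\T^2$ and on $\Omega$: if $\sum_i|\beta_i|\le k$, then
\begin{equation}\label{moser}
\Big\|\prod_i\partial^{\beta_i}g_i\Big\|_2\le C\sum_i\|g_i\|_{H^k}\prod_{j\ne i}\|g_j\|_\infty.
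\end{equation}

We also use the renormalization theorem of DiPerna--Lions \cite{DL}. If $\rho$ is a bounded weak solution of the transport equation on a torus, with a divergence-free velocity in $L^1_tW^{1,1}$, then so is $\beta(\rho)$ for each $\beta\in C^1$, with datum $\beta(\rho_0)$. It applies to Leray--Hopf solutions after reflecting $v,\rho$ evenly and $w$ oddly in $z$. By monotone approximation, each function $\one_{\{\rho>s\}}$ then satisfies \eqref{transport}.

\subsection{Smooth densities}
Write $P=\pi(x)+\int_z^1\varrho\,d\zeta$, where $\pi$ has zero mean.

\begin{lemma}\label{lemU}
Let $k\ge2$ and $\varrho\in H^k(\Omega)$. The first line of \eqref{PG}, with \eqref{BC}, has a unique solution $U=\cU[\varrho]$. The map $\cU$ is affine, and
\begin{equation}\label{Uest}
\|V\|_{H^{k-1}}+\|\partial_zV\|_{H^{k-1}}+\|W\|_{H^{k-2}}\le C(1+\|\varrho\|_{H^k}).
\end{equation}
If all horizontal derivatives of $\varrho$ belong to $L^2$, the same is true of $V$ and $\partial_zV$.
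\end{lemma}

\begin{proof}
The form $\int_\Omega(\partial_zV\cdot\partial_z\varphi+fV^\perp\cdot\varphi)$ is coercive on the space of $\varphi\in L^2(\T^2;H^1(0,1))^2$ with $\varphi|_{z=0}=0$ and $\nh\cdot\int_0^1\varphi\,dz=0$. The Lax--Milgram theorem gives $V$, the Helmholtz decomposition on $\T^2$ gives $\pi$, and $W=-\int_0^z\nh\cdot V$. Horizontal difference quotients preserve this space and produce only commutators with $f$. They bound $\partial^\alpha\partial_zV$ in $L^2$ by the horizontal derivatives of $\varrho$ of order at most $|\alpha|+1$.

Multiplying the momentum equation by $z$ and integrating in $z$ gives
\[
\tfrac12\nh\pi=\tau-V|_{z=1}-\int_0^1z\Big(fV^\perp+\nh\int_z^1\varrho\Big)dz .
\]
Hence $\nh P\in H^{k-1}(\Omega)$. Now \eqref{Uest} follows from $\partial_z^2V=fV^\perp+\nh P$ by induction on the number of vertical derivatives.
\end{proof}

\subsection{Layered densities}
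Identify $\mathbb R^2$ with $\mathbb C$, so that $V^\perp=iV$. The dot still denotes the real scalar product. The Green function of $if(x)-\partial_z^2$, with a Dirichlet condition at $0$ and a Neumann condition at $1$, is
\[
K(x,z,\zeta)=\frac{\sinh(\lambda\min\{z,\zeta\})\cosh(\lambda(1-\max\{z,\zeta\}))}{\lambda\cosh\lambda},\qquad\lambda^2=if(x).
\]
It is meromorphic in $\lambda^2$ with poles only on the negative real axis, and hence smooth in $x$. Set
\[
G(x,z,\zeta)=\int_0^z\!\!\int_0^\zeta K(x,a,b)\,db\,da,\qquad\Psi^\tau(x,z)=\int_0^zK(x,a,1)\,da\;\tau(x).
\]
Subscripts on $G$ involving $x,z,\zeta$ denote partial derivatives. The following facts are immediate.
\begin{itemize}
\item $G$ is symmetric in $(z,\zeta)$, and $G=G_z=0$ at $z=0$.
\item $G$ is smooth on each of the closed sets $\{z\le\zeta\}$ and $\{z\ge\zeta\}$. It is $C^2$ across the diagonal, so $G\in W^{3,\infty}$.
\item $(if-\partial_z^2)G_z(x,\cdot,\zeta)=\one_{\{z<\zeta\}}$, with the same boundary conditions as $K$.
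\end{itemize}

It is convenient to treat the lid as one more interface. Let $\Sigma=(0,1)\cup\{*\}$, with Lebesgue measure plus a unit mass at $*$, and put $h_*=1$.

\begin{lemma}\label{lemG}
Fix $x$, heights $h_r\in[0,1]$, and $\xi\in L^1(\Sigma;\mathbb C)$. Let
\[
Y(z)=\int_\Sigma G_z(x,z,h_r)\xi_r\,dr,\qquad d[\xi]=\|\partial_zY\|_{L^2(0,1)}.
\]
Then
\begin{equation}\label{pos}
\int_\Sigma\!\int_\Sigma\xi_s\cdot G(x,h_s,h_r)\xi_r\,dr\,ds=d[\xi]^2.
\end{equation}
If $Q$ is one of $G_{x_1},G_{x_2},G_\zeta$, or the complex conjugate of one of these, then
\begin{equation}\label{good}
\sup_{\zeta\in[0,1]}\Big|\int_\Sigma Q(x,h_r,\zeta)\xi_r\,dr\Big|\le C\,d[\xi].
\end{equation}
\end{lemma}

\begin{proof}
We have $(if-\partial_z^2)Y=\int_\Sigma\one_{\{z<h_r\}}\xi_r\,dr$ and $Y(0)=Y'(1)=0$. Let $\phi\in H^2(0,1;\mathbb C)$ with $\phi(0)=\phi'(0)=0$. Multiplying by $\phi'$ gives
\[
\int_\Sigma\phi(h_r)\xi_r\,dr=\int_0^1(Y'\phi''+ifY\phi')\,dz .
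\]
Choose $\phi=\int_0^z\overline Y$ and take real parts to obtain \eqref{pos}. Choose $\phi=Q(x,\cdot,\zeta)$ to obtain \eqref{good}. This choice is allowed because $Q=Q_z=0$ at $z=0$ and $Q_{zz}$ is bounded.
\end{proof}

Now let $h\in\cH^m$, $m\ge6$, and let $\varrho$ be given by \eqref{layer}. Then
\[
P=\pi+\int_0^1(h_s-z)_+\,ds,\qquad\nh P=\nh\pi+\int_0^1\one_{\{z<h_s\}}\nh h_s\,ds.
\]
Put $g_s=h_s$ for $s\in(0,1)$ and $g_*=\pi$. The velocity is
\begin{equation}\label{Psi}
V=\partial_z\Psi,\quad W=-\nh\cdot\Psi,\quad\Psi(x,z)=\Psi^\tau(x,z)-\int_\Sigma G(x,z,h_r)\nh g_r\,dr.
\end{equation}
The condition $W|_{z=1}=0$ becomes
\begin{equation}\label{pi}
\nh\cdot\big(G(x,1,1)\nh\pi\big)=\nh\cdot\Big(\Psi^\tau(x,1)-\int_0^1G(x,1,h_r)\nh h_r\,dr\Big).
\end{equation}
By \eqref{pos}, $\operatorname{Re}G(x,1,1)>0$. So \eqref{pi} is a uniformly elliptic equation with smooth coefficients, and it determines $\pi$.

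Write $G_{sr}(x)=G(x,h_s(x),h_r(x))$ for $s,r\in\Sigma$. Since the heights are ordered by their labels, $G_{sr}$ is a \emph{smooth} function of $(x,h_s,h_r)$. Which of the two branches of $G$ is used depends only on $s$ and $r$. Define
\begin{equation}\label{Ndef}
\cN_s(h)=-\nh\cdot\big[\Psi(x,h_s(x))\big]=\nh\cdot\Big(\int_\Sigma G_{sr}\nh g_r\,dr-\Psi^\tau(x,h_s)\Big).
\end{equation}
Then $\cN_*=0$, and the chain rule gives $\cN_s=W(x,h_s)-V(x,h_s)\cdot\nh h_s$.

\begin{lemma}\label{lemL}
For $h\in\cH^m$ with $m\ge6$,
\[
\|\pi\|_{H^m}+\|U\|_{W^{1,\infty}}+\|\nh^2V\|_\infty+\sup_s\|\cN_s(h)\|_{H^2}\le C(\|h\|_{\cH^m}).
\]
\end{lemma}

\begin{proof}
By \eqref{moser}, $\|G_{*r}\nh h_r\|_{H^{m-1}}\le C(\|h_r\|_{H^4})(1+\|h_r\|_{H^m})$. Elliptic regularity for \eqref{pi} then bounds $\pi$. The functions $\nabla U$ and $\nh^2V$ involve at most three derivatives of $G$ and of $g_r$. The third derivatives of $g_r$ enter linearly, and $\int_\Sigma\|g_r\|_{W^{3,\infty}}dr$ is bounded. Finally, $H^3(\T^2)$ is an algebra, so $G_{sr}\nh g_r$ and $\Psi^\tau(x,h_s)$ are bounded in $H^3$ uniformly in $s$ and $r$.
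\end{proof}

\section{Stability of regular solutions}

The following class will contain the solutions of both Theorem \ref{thm1} and Theorem \ref{thm2}.

\begin{definition}\label{reg}
A solution $(U,\varrho)$ of \eqref{PG} on $[0,T]$ is regular if the following hold.

(i) $U\in L^\infty(0,T;\cV\cap W^{1,\infty})$, and $\partial_tU,\nh^2V\in L^2(0,T;L^2)$.

(ii) There are real functions $h_s(t,x)$, $s\in(0,1)$, nonincreasing in $s$ and Lipschitz in $(t,x)$ uniformly in $s$, such that \eqref{layer} holds in $\Omega$ and, for almost every $(s,t,x)$,
\begin{equation}\label{kin}
\partial_th_s+V(t,x,\hat h_s)\cdot\nh h_s=W(t,x,\hat h_s),\qquad\hat h_s:=\min\{1,\max\{h_s,0\}\}.
\end{equation}
\end{definition}

A regular solution satisfies
\begin{equation}\label{stat}
\int_\Omega(\partial_zV\cdot\partial_z\varphi_H+fV^\perp\cdot\varphi_H)=\ell_\varrho(\varphi)\qquad\text{for all }\varphi\in\cV.
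\end{equation}
Taking $\varphi=U$ shows that it is itself a Leray--Hopf solution with $\delta=\mu=\eps=0$.

Given a density $0\le\rho\le1$, put $\chi_s=\one_{\{\rho>s\}}$ and $\bar\chi_s=\one_{\{z<h_s\}}$, and define
\[
\cP=\int_0^1\!\!\int_\Omega(z-h_s)(\chi_s-\bar\chi_s)\,ds=\int_0^1\!\!\int_\Omega|z-h_s|\,|\chi_s-\bar\chi_s|\,ds .
\]
By monotonicity in $s$, $\bar\chi_s=\one_{\{\varrho>s\}}$ for almost every $(s,x,z)$. So $\cP=0$ when $\rho=\varrho$.

\begin{lemma}\label{lemP}
(i) Let $m_s(x)=\int_0^1|\chi_s-\bar\chi_s|\,dz$. Then
\[
\|\rho-\varrho\|_{L^2_xL^1_z}^2\le\int_0^1\|m_s\|_{2}^2\,ds\le4\cP.
\]

(ii) If $h\in\cH^m$, and $\rho$ is given by \eqref{layer} with heights $h'\in\cH^m$, then $\cP=\frac12\int_0^1\|h_s-h_s'\|_2^2\,ds$.

(iii) Suppose that $\varrho$ extends to $\T^2\times\mathbb R$ with $0<c_1\le-\partial_z\varrho\le c_2$ and $\varrho(x,h_s(x))=s$. Then $2c_1\cP\le\|\rho-\varrho\|_2^2\le2c_2\cP$.
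\end{lemma}

\begin{proof}
A set of length $l$ in $\mathbb R$ satisfies $\int|z-h|\,dz\ge l^2/4$ for every $h$. Together with $\rho-\varrho=\int_0^1(\chi_s-\bar\chi_s)\,ds$, this gives (i). Part (ii) follows by integrating in $z$. For (iii), fix $(x,z)$. Then $\chi_s\neq\bar\chi_s$ for $s$ between $\varrho$ and $\rho$, and $c_1|z-h_s|\le|s-\varrho|\le c_2|z-h_s|$. Integrate in $s$.
\end{proof}

\begin{proposition}\label{stab}
Let $(U,\varrho)$ be a regular solution and $(u,\rho)$ a Leray--Hopf solution on $[0,T]$. Assume that
\begin{equation}\label{small}
8\delta\sup_{[0,T]}\|\nabla U\|_\infty\le\sqrt\mu .
\end{equation}
Set $\tilde u=(\tilde v,\tilde w)=u-U$, $\cE=\cP+\frac\delta2|\tilde u|_\eps^2$, $\eta=\delta+\mu+\eps^2$, and
\begin{align*}
\Lambda(t)&=\|\partial_zV\|_\infty\|\nh h\|_\infty+\|\partial_zW\|_\infty+8\|\nh h\|_\infty^2,\\
B(t)&=\|\partial_tU+U\cdot\nabla U\|_2+\|\nh^2V\|_2 ,
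\end{align*}
where $\|\nh h\|_\infty$ is the supremum over $s$ and $x$. Then, with an absolute constant $C$,
\[
\cE(t)+\frac12\int_0^t\cD(\tilde u,\tilde u)\le\Big(\cE(0)+C\eta^2\int_0^tB^2\Big)\exp\int_0^t\Lambda\qquad\text{for all }t\in[0,T].
\]
\end{proposition}

\begin{proof}
Write $\tilde\cD=\cD(\tilde u,\tilde u)$.

\emph{Step 1: potential energy.} Let $\phi_s=z-h_s$. By \eqref{transport} for $\chi_s$,
\[
\int_\Omega\chi_s\phi_s\,\Big|_0^t=\int_0^t\!\!\int_\Omega\chi_s(\partial_t\phi_s+u\cdot\nabla\phi_s).
\]
On the other hand, $\bar\chi_s\phi_s=\min\{\phi_s,0\}$ is Lipschitz, and $\int_\Omega u\cdot\nabla\min\{\phi_s,0\}=0$ because $u\in\cV$. So the same identity holds with $\bar\chi_s$ in place of $\chi_s$. Subtract the two identities and write
\[
\partial_t\phi_s+u\cdot\nabla\phi_s=q_s+\tilde w-\tilde v\cdot\nh h_s,\qquad q_s:=\partial_t\phi_s+U\cdot\nabla\phi_s.
\]
Integration in $s$ gives
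\[
\cP\Big|_0^t=\int_0^t\!\!\int_\Omega(\rho-\varrho)\tilde w+\int_0^t\!\!\int_0^1\!\!\int_\Omega(\chi_s-\bar\chi_s)(q_s-\tilde v\cdot\nh h_s).
\]
By \eqref{kin},
\[
q_s=\big(V(\hat h_s)-V(z)\big)\cdot\nh h_s+W(z)-W(\hat h_s).
\]
Since $|z-\hat h_s|\le|z-h_s|$ for $z\in[0,1]$, we get
\[
|q_s|\le\big(\|\partial_zV\|_\infty\|\nh h\|_\infty+\|\partial_zW\|_\infty\big)|z-h_s|.
\]
By \eqref{sup} and Lemma \ref{lemP}(i),
\begin{align*}
\int_0^1\!\!\int_\Omega|\chi_s-\bar\chi_s||\tilde v||\nh h_s|
&\le\|\nh h\|_\infty\int_0^1\!\!\int_{\T^2}m_s(x)\|\partial_z\tilde v(x,\cdot)\|_{L^2(0,1)}\\
&\le2\|\nh h\|_\infty\cP^{1/2}\tilde\cD^{1/2}\le\tfrac18\tilde\cD+8\|\nh h\|_\infty^2\cP.
\end{align*}
Therefore
\begin{equation}\label{pot}
\cP\Big|_0^t\le\int_0^t\!\!\int_\Omega(\rho-\varrho)\tilde w+\int_0^t\big(\Lambda\cP+\tfrac18\tilde\cD\big).
\end{equation}

\emph{Step 2: kinetic energy.} By \eqref{stat},
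\begin{equation}\label{Ueq}
\delta\langle\partial_tU+U\cdot\nabla U,\tilde u\rangle_\eps+\cD(U,\tilde u)+\int_\Omega fV^\perp\cdot\tilde v=\ell_\varrho(\tilde u)+R,
\end{equation}
where
\[
R=\delta\langle\partial_tU+U\cdot\nabla U,\tilde u\rangle_\eps+\int_\Omega\big(\mu\nh V:\nh\tilde v+\eps^2\partial_zW\partial_z\tilde w+\eps^2\mu\nh W\cdot\nh\tilde w\big).
\]
Start from Definition \ref{LH}(iv). Subtract Definition \ref{LH}(iii) with $\varphi=U$, subtract the time integral of \eqref{Ueq}, and add the identity $\frac\delta2|U|_\eps^2\big|_0^t=\delta\int_0^t\langle\partial_tU,U\rangle_\eps$. The Coriolis terms cancel, and $-\langle u\cdot\nabla u,U\rangle_\eps=\langle u\cdot\nabla U,\tilde u\rangle_\eps$. We obtain
\begin{equation}\label{kinetic}
\frac\delta2|\tilde u|_\eps^2\Big|_0^t+\int_0^t\tilde\cD\le-\int_0^t\!\!\int_\Omega(\rho-\varrho)\tilde w-\int_0^t\big(\delta\langle\tilde u\cdot\nabla U,\tilde u\rangle_\eps+R\big).
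\end{equation}

By \eqref{sup}, $|\tilde u|_\eps^2\le\tilde\cD$. Also $\|\tilde w\|_2\le\|\nh\cdot\tilde v\|_2$, so $\mu\|\tilde u\|_2^2\le3\tilde\cD$. Thus \eqref{small} gives
\[
\delta|\langle\tilde u\cdot\nabla U,\tilde u\rangle_\eps|\le\delta\|\nabla U\|_\infty\|\tilde u\|_2|\tilde u|_\eps\le\tfrac14\tilde\cD .
\]
In $R$ we integrate by parts horizontally:
\[
\int_\Omega\nh V:\nh\tilde v=-\int_\Omega\Delta_HV\cdot\tilde v,\qquad\int_\Omega\partial_zW\partial_z\tilde w=-\int_\Omega\nh(\nh\cdot V)\cdot\tilde v .
\]
The last term of $R$ is at most $\eps\sqrt\mu\,\|\nh W\|_2\tilde\cD^{1/2}$, and $\|\nh W\|_2\le C\|\nh^2V\|_2$. Hence
\[
|R|\le C\eta B\tilde\cD^{1/2}\le\tfrac18\tilde\cD+C\eta^2B^2.
\]

\emph{Step 3.} Add \eqref{pot} and \eqref{kinetic}. The two terms containing $(\rho-\varrho)\tilde w$ cancel, leaving
\[
\cE(t)+\frac12\int_0^t\tilde\cD\le\cE(0)+\int_0^t(\Lambda\cE+C\eta^2B^2).
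\]
Gronwall's inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We approximate \eqref{PG} by
\begin{equation}\label{app}
\partial_t\rho+u\cdot\nabla\rho=0,\qquad u=(v,w)=J_n\,\cU[J_n\rho],\qquad\rho(0)=\varrho_0.
\end{equation}
The field $u$ is divergence-free and tangent to the boundary. For fixed $n$, Lemma \ref{lemU} and its proof show that the affine map $\rho\mapsto u$ is continuous on $H^m$ and on $L^2$. The standard iteration for transport equations therefore gives a solution in $C([0,T_n);H^m)$, which continues as long as its $H^m$ norm is bounded. It satisfies $0\le\rho\le1$.

\begin{proposition}\label{apriori1}
There is $T>0$, depending only on $m,c,f,\tau$ and $\|\varrho_0\|_{H^m}$, such that $T_n>T$ for all $n$. On $[0,T]$ we have $\partial_z\rho\le-c/2$, and $\rho$ and $v$ are bounded in $L^\infty(0,T;H^m)$ and $L^2(0,T;H^m)$, respectively, uniformly in $n$.
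\end{proposition}

\begin{proof}
Let $\sigma=-\partial_z\rho$, and work on the time interval on which $\sigma\ge c/2$. Constants may depend on $c$. Write $(\bar V,\bar W)=\cU[J_n\rho]$ and
\[
y=\sum_{|\gamma|\le m}\int_\Omega\frac{|\partial^\gamma\rho|^2}{\sigma},\qquad X=\sum_{|\alpha|=m}\|\partial^\alpha\partial_z\bar V\|_2^2,
\]
where $\gamma$ runs over three-dimensional multi-indices. Since $\sigma\le C\|\rho\|_{H^m}$, we have $\|\rho\|_{H^m}\le Cy$.

By \eqref{Uest}, every derivative of $v$ of order at most $m$ is bounded in $L^2$ by $C(y)$, except the purely horizontal ones of order $m$. Those are bounded by $X^{1/2}$. From $w=-\int_0^z\nh\cdot v$ we then get
\begin{equation}\label{vw}
\|v\|_{H^m}+\|w\|_{H^{m-1}}+\|\partial_zw\|_{H^{m-1}}\le C(y)+CX^{1/2}.
\end{equation}
Moreover, \eqref{Uest} and $m\ge5$ give
\begin{equation}\label{sigma}
\|(\partial_t+u\cdot\nabla)\sigma\|_\infty=\|\partial_zu\cdot\nabla\rho\|_\infty\le C(y).
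\end{equation}

Apply $\partial^\gamma$ to \eqref{app}. By \eqref{moser}, the commutator $[\partial^\gamma,v\cdot\nh]\rho$ is bounded in $L^2$ by $C\|v\|_{H^m}\|\rho\|_{H^m}$. Apart from $\partial^\gamma w\,\partial_z\rho$, each term of $[\partial^\gamma,w\partial_z]\rho$ is a product of a derivative of $\nabla w$ and a derivative of $\nabla^2\rho$, of total order at most $m-2$. Such a term is bounded by $C\|w\|_{H^{m-1}}\|\rho\|_{H^m}$. The term $\partial^\gamma w\,\partial_z\rho$ is controlled by \eqref{vw} unless $\gamma$ is horizontal of order $m$. Hence
\[
(\partial_t+u\cdot\nabla)\partial^\gamma\rho=
\begin{cases}\sigma\,\partial^\alpha w+R_\gamma&\text{if }\gamma=\alpha\text{ is horizontal and }|\alpha|=m,\\ R_\gamma&\text{otherwise,}\end{cases}
\]
with $\|R_\gamma\|_2\le C(y)(1+X^{1/2})$. Multiplying by $\partial^\gamma\rho/\sigma$ and using \eqref{sigma}, we find
\[
\frac12\frac{dy}{dt}\le\sum_{|\alpha|=m}\int_\Omega\partial^\alpha\rho\,\partial^\alpha w+C(y)(1+X^{1/2}).
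\]

Let $\bar P$ be the pressure associated with $J_n\rho$. Since $J_n$ is self-adjoint,
\begin{align*}
\int_\Omega\partial^\alpha\rho\,\partial^\alpha w&=-\int_\Omega\partial^\alpha\partial_z\bar P\,\partial^\alpha\bar W=\int_\Omega\partial^\alpha\nh\bar P\cdot\partial^\alpha\bar V\\
&=-\|\partial^\alpha\partial_z\bar V\|_2^2+\int_{\T^2}\partial^\alpha\tau\cdot\partial^\alpha\bar V|_{z=1}-\int_\Omega[\partial^\alpha,f]\bar V^\perp\cdot\partial^\alpha\bar V .
\end{align*}
By \eqref{sup} and \eqref{Uest}, the last two terms are bounded by $C(y)X^{1/2}$. We conclude that $y'+X\le C(y)$. So $y$ and $\int X\,dt$ are bounded on a time interval independent of $n$. By \eqref{sigma}, the inequality $\sigma>c/2$ persists on a possibly shorter interval that is also independent of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The solutions of \eqref{app} are bounded in $L^\infty(0,T;H^m)$, and their time derivatives are bounded in $L^\infty(0,T;H^{m-2})$. A subsequence converges in $C([0,T];H^{m-1})$ to some $\varrho$. By Lemma \ref{lemU}, the velocities converge in $C([0,T];H^{m-3})$ to $U=\cU[\varrho]$. Thus $\varrho$ solves \eqref{PG} and has the stated bounds.

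We check that the solution is regular. We have $U\in L^\infty(0,T;H^3)$. Since $\partial_t\varrho\in L^\infty(0,T;H^3)$, Lemma \ref{lemU} also gives $\partial_tU\in L^\infty(0,T;H^1)$. This proves Definition \ref{reg}(i).

Extend $\varrho$ by $\varrho(t,x,0)-z$ for $z<0$ and by $\varrho(t,x,1)-(z-1)$ for $z>1$. The extension is Lipschitz, with $\partial_z\varrho\le-\min\{c/2,1\}$. So the equation $\varrho(t,x,h_s)=s$ defines uniformly Lipschitz functions $h_s$, and \eqref{layer} holds in $\Omega$. Where $0<h_s<1$, \eqref{kin} follows by implicit differentiation. Where $h_s>1$, we have $h_s=1+\varrho(t,x,1)-s$, and \eqref{kin} is the density equation at $z=1$. The case $h_s<0$ is the same. For each $(t,x)$, only two values of $s$ remain. This proves Definition \ref{reg}(ii).

Any other solution in the stated class is a Leray--Hopf solution with $\delta=\mu=\eps=0$. Proposition \ref{stab} with $\eta=0$, together with Lemma \ref{lemP}(iii), gives the stability estimate and uniqueness.
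\end{proof}

\section{Proof of Theorem \ref{thm2}}

We solve
\begin{equation}\label{heq}
\partial_th_s=\cN_s(h),\qquad s\in(0,1).
\end{equation}
Each $\cN_s$ contains second derivatives of all the heights. The dissipation \eqref{pos} does not control the individual heights when layers are thin or numerous. The point of the next proposition is that it still controls every term that loses a derivative.

\begin{proposition}\label{apriori2}
Let $h\in\cH^m$, $m\ge6$, be smooth in $x$ and take finitely many values as a function of $s$. Put $Z=\|h\|_{\cH^m}$. Then
\begin{align}
\sum_{|\alpha|=m}\int_0^1\!\!\int_{\T^2}\partial^\alpha h_s\,\partial^\alpha\cN_s(h)\,dx\,ds&\le C(Z),\label{high}\\
\sup_{s\in(0,1)}\,(h_s,\cN_s(h))_{H^4}&\le C(Z).\label{low}
\end{align}
The function $C(\cdot)$ does not depend on the number of values or on the gaps between them.
\end{proposition}

\begin{proof}
By Lemma \ref{lemL}, $\sup_{s\in\Sigma}\|g_s\|_{H^4}$ and $\int_\Sigma\|g_s\|_{H^m}^2ds$ are bounded by $C(Z)$. In particular, all $g_s$ are bounded in $W^{2,\infty}$. With the notation of Lemma \ref{lemG}, set
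\[
D=\sum_{|\alpha|=m}\int_{\T^2}d[\nh\partial^\alpha g]^2\,dx .
\]

\emph{Proof of \eqref{high}.} Fix $|\alpha|=m$ and write $a_s=\partial^\alpha g_s$. Since $\cN_*=0$, we may add the label $*$ to the integral. After an integration by parts, the corresponding term of \eqref{high} equals
\begin{equation}\label{split}
-\int_{\T^2}\!\int_\Sigma\!\int_\Sigma\nh a_s\cdot\partial^\alpha(G_{sr}\nh g_r)+\int_{\T^2}\!\int_\Sigma\nh a_s\cdot\partial^\alpha\big[\Psi^\tau(x,h_s)\big].
\end{equation}
Below, the derivatives of $G$ are evaluated at $(x,h_s,h_r)$. The Leibniz and chain rules give
\[
\partial^\alpha(G_{sr}\nh g_r)=G_{sr}\nh a_r+I_1+I_2+I_3+I_4,
\]
where
\begin{align*}
I_1&=\sum_j\alpha_j(G_{x_j}+G_\zeta\partial_jh_r)\nh\partial^{\alpha-e_j}g_r+G_\zeta\,\partial^\alpha h_r\,\nh g_r,\\
I_2&=\sum_j\alpha_j\,\partial_jh_s\,G_z\nh\partial^{\alpha-e_j}g_r,\\
I_3&=\partial^\alpha h_s\,G_z\nh g_r .
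\end{align*}
The remainder $I_4$ is a sum of smooth functions of $(x,h_s,h_r)$ times products of derivatives of $g_s$ and $g_r$. Each factor has order at most $m-1$, and the total order is at most $m+1$.

By \eqref{pos}, the terms $G_{sr}\nh a_r$ contribute exactly $-D$ after summation over $\alpha$.

In $I_1$, the label $s$ enters only through the argument $h_s$ of $G_{x_j}$ and $G_\zeta$. We integrate first in $s$ and apply \eqref{good} with $\xi=\nh\partial^\alpha g$ and $\zeta=h_r$. The contribution of $I_1$ is at most
\[
C(Z)D^{1/2}\int_\Sigma\|g_r\|_{H^m}\,dr\le C(Z)D^{1/2}.
\]

In $I_2$, we integrate by parts to remove the gradient from $a_s$. If the derivative falls on $\partial_jh_s\,G_z$, the resulting term is bounded by $C(Z)$. Otherwise we obtain terms bounded by
\[
\int_{\T^2}\!\int_\Sigma|a_s|\,|\nh h_s|\,\Big|\int_\Sigma G_z(x,h_s,h_r)\nh\partial^{\alpha'}g_r\,dr\Big|\,ds\,dx,\qquad|\alpha'|=m.
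\]
By symmetry, $G_z(x,h_s,h_r)=G_\zeta(x,h_r,h_s)$. So \eqref{good} applies to the integral in $r$, and these terms are at most $C(Z)D^{1/2}$.

The term $I_3$ vanishes for $s=*$. For $s\ne*$ we have $\partial^\alpha h_s=a_s$, and the contribution is
\[
-\frac12\int_{\T^2}\nh(a_s^2)\cdot G_z\nh g_r=\frac12\int_{\T^2}a_s^2\,\nh\cdot(G_z\nh g_r)\le C(Z)\|a_s\|_2^2 .
\]

For $I_4$ we again integrate by parts. Each product in $\nh\cdot I_4$ has factors of order at most $m$ and total order at most $m+2$. Factors of order one are bounded. If there are two or more other factors, they are derivatives of $\nh^2g_s$ and $\nh^2g_r$ of total order at most $m-2$, and \eqref{moser} applies. In all cases,
\[
\|\nh\cdot I_4\|_2\le C(Z)(1+\|g_s\|_{H^m}+\|g_r\|_{H^m}),
\]
so $I_4$ contributes at most $C(Z)$.

Finally, $\partial^\alpha[\Psi^\tau(x,h_s)]$ is the sum of $\partial_z\Psi^\tau(x,h_s)\,\partial^\alpha h_s$ and of terms containing at most $m-1$ derivatives of $h_s$ in each factor. These are treated as $I_3$ and $I_4$, respectively. Summing \eqref{split} over $\alpha$, we bound the left side of \eqref{high} by
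\[
-D+C(Z)(1+D^{1/2})\le C(Z).
\]

\emph{Proof of \eqref{low}.} Let $|\alpha|\le4$. We differentiate \eqref{Ndef}, and separate the terms in which all $|\alpha|+1$ derivatives act on the argument $h_s$:
\[
\partial^\alpha\cN_s=-V(x,h_s)\cdot\nh\partial^\alpha h_s+R_s .
\]
The remainder consists of products of total order at most $6$, integrated in $r$. In these products, $h_s$ carries at most four derivatives per factor. If a factor has order at least $4$, the others have order at most $2$ and are bounded. Two factors of order $3$ are both bounded in $L^4$. Hence
\[
\|R_s\|_2\le C(Z)\Big(1+\int_\Sigma\|g_r\|_{H^6}\,dr\Big)\le C(Z).
\]
By Lemma \ref{lemL}, $x\mapsto V(x,h_s(x))$ has Lipschitz constant at most $C(Z)$. Multiplying by $\partial^\alpha h_s$ and integrating by parts gives \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1: approximation.} For large $N$, put $n=N^3$ and $S_i=(\frac{i-1}N,\frac iN]$. We look for $h^N$ equal to a trigonometric polynomial $\eta_i(t,x)$ for $s\in S_i$, $1\le i\le N$, and solving
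\begin{equation}\label{ode}
\partial_th^N_s=J_n\cN_s(h^N),\qquad\eta_i(0)=J_n\Big[(N-1)\int_{S_i}h^0_s\,ds+\frac{N+1-i}{N(N+1)}\Big].
\end{equation}
Set $\eta_0=1$, $\eta_{N+1}=0$ and $d_i=\eta_i-\eta_{i+1}$ for $0\le i\le N$. We have
\begin{equation}\label{Jn}
\|(I-J_n)\phi\|_\infty\le Cn^{-1}\|\phi\|_{H^2(\T^2)}.
\end{equation}
Hence $d_i(0)\ge\frac12N^{-2}$ for large $N$. Also $\|h^N(0)\|_{\cH^m}\le C(1+\|h^0\|_{\cH^m})$. On the open set where all $d_i>0$, \eqref{ode} is a smooth finite-dimensional ordinary differential equation.

\emph{Step 2: a uniform time of existence.} The projection $J_n$ is self-adjoint, commutes with derivatives, and fixes $h^N_s$. So, as long as all $d_i>0$, Proposition \ref{apriori2} gives
\[
\|h^N(t)\|_{\cH^m}^2\le C\|h^N(0)\|_{\cH^m}^2+\int_0^tC\big(\|h^N\|_{\cH^m}\big).
\]
Thus there are $T,Z_0>0$, depending only on $m,f,\tau$ and $\|h^0\|_{\cH^m}$, such that $\|h^N\|_{\cH^m}\le Z_0$ up to time $T$, provided the gaps stay positive.

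To see that they do, let $\Psi,V$ be given by \eqref{Psi} for $h^N$, and put
\[
b_i=\int_0^1V(x,\eta_{i+1}+\theta d_i)\,d\theta.
\]
Then $\Psi(x,\eta_i)-\Psi(x,\eta_{i+1})=d_ib_i$. Also $\Psi(x,0)=0$ and $\nh\cdot\Psi(x,1)=0$. By Lemma \ref{lemL} and \eqref{Jn},
\[
|\partial_td_i+\nh\cdot(d_ib_i)|\le C(Z_0)N^{-3},\qquad\|b_i\|_{W^{1,\infty}}\le C(Z_0).
\]
Integration along the characteristics of $b_i$ gives $d_i\ge c_1N^{-2}-C_1N^{-3}$ up to time $T$, with $c_1,C_1>0$ independent of $N$. For large $N$ the gaps therefore stay bounded away from zero, and $h^N$ exists on $[0,T]$.

\emph{Step 3: passage to the limit.} By Lemma \ref{lemL}, $\partial_th^N_s$ is bounded in $H^2$. So the functions $h_s^N$ are Lipschitz in $(t,x)$, uniformly in $s$ and $N$. Along a subsequence they converge uniformly for every rational $s$. They are monotone in $s$, so, as in Helly's theorem, they converge uniformly for all but countably many $s$. Call the limit $h$, and define it by right continuity at the remaining values of $s$.

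By interpolation, $h_s^N\to h_s$ in $C([0,T];H^3)$ for almost every $s$. By lower semicontinuity, $h$ is bounded in $\cH^m$. The Lebesgue differentiation theorem gives $h(0)=h^0$. By dominated convergence and \eqref{pi}, $\pi^N\to\pi$ in $C([0,T];H^3)$. We can now pass to the limit in \eqref{Ndef} and \eqref{ode}, and obtain \eqref{heq}.

Equation \eqref{heq} is \eqref{kin}, and it says that each $\one_{\{z<h_s\}}$ is transported by the Lipschitz field $U$. Hence $\varrho$, defined by \eqref{layer}, solves \eqref{PG}.

\emph{Step 4: regularity and uniqueness.} We know that $\partial_th_s$ is bounded in $H^2$. Differentiating \eqref{pi} in time bounds $\partial_t\pi$ in $H^2$. Since $G\in C^2$, \eqref{Psi} then gives $\partial_tU\in L^\infty(0,T;L^2)$. With Lemma \ref{lemL}, this shows that the solution is regular.

Any other solution in the stated class has the Lipschitz velocity \eqref{Psi}, and so is a Leray--Hopf solution with $\delta=\mu=\eps=0$. Proposition \ref{stab} and Lemma \ref{lemP}(ii) give the stability estimate and uniqueness.
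\end{proof}

\section{Proofs of Theorems \ref{thm3} and \ref{thm4}}

\begin{proof}[Proof of Theorem \ref{thm3}]
We showed in Sections 4 and 5 that the solution is regular. Hence $\Lambda\in L^1(0,T)$ and $B\in L^2(0,T)$. Choose
\[
c_0=\Big(1+8\sup_{[0,T]}\|\nabla U\|_\infty\Big)^{-1},
\]
so that \eqref{small} holds. Since $\rho_0=\varrho(0)$, we have $\cE(0)=\frac\delta2|u_0-U(0)|_\eps^2$. Now \eqref{main} follows from Proposition \ref{stab} and Lemma \ref{lemP}(i). The last assertion follows from Lemma \ref{lemP}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Here $G$ does not depend on $x$, $\Psi^\tau=0$, and $h_s=h$ for all $s$. For any real function $k$, the field $k(h)\nh^\perp h$ is divergence-free. So only the real parts of $G$ contribute to \eqref{pi}, whose solution is given by
\[
\nh\pi=-\kappa(h)\nh h,\qquad\kappa(h)=\frac{\operatorname{Re}G(1,h)}{\operatorname{Re}G(1,1)}.
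\]
Consequently,
\begin{equation}\label{Psi2}
\Psi=-\big(G(z,h)-\kappa(h)G(z,1)\big)\nh h .
\end{equation}
For the same reason, \eqref{heq} reduces to \eqref{film} with
\begin{equation}\label{af}
a_f(h)=\operatorname{Re}G(h,h)-\frac{(\operatorname{Re}G(1,h))^2}{\operatorname{Re}G(1,1)}.
\end{equation}
Apply \eqref{pos} with $\xi_s=1$ on $(0,1)$ and $\xi_*=-\kappa(h)$. This gives $a_f(h)=\|Y'\|_{L^2(0,1)}^2$, where $(if-\partial_z^2)Y=\one_{\{z<h\}}-\kappa(h)$ and $Y(0)=0$. For $0<h<1$ the right side is not zero, so $a_f(h)>0$. When $f=0$ we have $G(z,\zeta)=\frac12z^2\zeta-\frac16z^3$ for $z\le\zeta$, which gives the stated formula for $a_0$.

By the maximum principle, $\min h^0\le h\le\max h^0$. So \eqref{film} is a uniformly parabolic scalar equation in divergence form. By the De Giorgi--Nash and Schauder estimates \cite{LSU}, it has a global smooth solution, with all derivatives bounded uniformly in time. The energy identity and the Poincar\'e inequality show that $h$ converges exponentially in $L^2$ to its mean value. By interpolation, every derivative of $h$ of positive order decays exponentially in $L^\infty$.

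By \eqref{Psi2} and $G\in W^{3,\infty}$, the quantities $\|\nabla U\|_\infty$, $\Lambda$ and $B$ decay exponentially as well. Thus $\Lambda\in L^1(0,\infty)$ and $B\in L^2(0,\infty)$, and the constants in the proof of Theorem \ref{thm3} do not depend on $T$.
\end{proof}

\end{document}
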